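# The exceptional set of the Klein–Gordon singular waveguide is discrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Hoskins, Quinn and Rachh proved that their integral equation for a singular waveguide is uniquely solvable, with finitely many exceptions, along certain segments and half-lines of the mass–energy plane. We prove that the exceptional pairs are isolated in that plane. Hence, for all masses outside a bounded countable set, the equation is uniquely solvable at every nonzero energy in the gap. For a locally deformed line there are only finitely many exceptional pairs in total. Conversely, any finite set of pairs with distinct masses is exceptional for some locally deformed line.

## 1. Results

As in [1], call a curve $\Gamma\subset\mathbb R^2$ *admissible* if it has a smooth arclength parametrization $\gamma:\mathbb R\to\Gamma$ with

$$|\gamma^{(j)}(t)|\le C_je^{-\beta|t|}\quad(j\ge2),\qquad |\gamma(t)-\gamma(s)|\ge c|t-s|, \tag{1}$$

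where $\beta,c>0$. Let $0<|E|<m$ and $\omega=\sqrt{m^2-E^2}$. Consider outgoing solutions of

$$(-\Delta+\omega^2)u=f\ \text{ off }\Gamma,\qquad [u]=0,\quad[\partial_nu]=-2mu\ \text{ on }\Gamma .$$

In [1] these are obtained from the integral equation

$$LP\rho=2m\,u_{\rm inc}\circ\gamma,\qquad L=I-2mS_\omega,\quad P=I+Q, \tag{2}$$

where $u_{\rm inc}=(-\Delta+\omega^2)^{-1}f$ and

$$S_\omega\mu(t)=\frac1{2\pi}\int K_0(\omega|\gamma(t)-\gamma(s)|)\mu(s)\,ds,\qquad Q\rho(t)=\frac{m^2}{E}\int e^{iE|t-s|}\rho(s)\,ds .$$

Put $L^2_\alpha=\{\rho:e^{\alpha|t|}\rho\in L^2(\mathbb R)\}$. We study (2) for $0<\alpha<\alpha_1:=\min(2\beta,c\omega)$. This contains the range $\alpha<\beta c\omega/(\beta+c\omega)$ of [1].

Call $(m,E)$ *exceptional* if $LP$ is not invertible on $L^2_\alpha$, and let $\mathcal X(\Gamma)$ be the set of exceptional pairs. Proposition 5 shows that this set does not depend on $\alpha$ and that uniqueness in (2) fails on it. It consists of the pairs for which $-\omega^2$ is an embedded eigenvalue of the "leaky wire" operator $H_m=-\Delta-2m\delta_\Gamma$.

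### Previous results

The main theorems of [1] are the following.

* For fixed $m$ and $\epsilon_1,\epsilon_2>0$, only finitely many $E$ with $\epsilon_1\le|E|\le m-\epsilon_2$ are exceptional.
* For fixed $(m_0,E_0)$, only finitely many pairs $(\lambda m_0,\lambda E_0)$ with $\lambda\ge1$ are exceptional.

The Dirac analogues in [2] have the same form. On the spectral side, Exner and Ichinose [5] found eigenvalues of $H_m$ below $-m^2$, and Exner and Kondej [6] treated scattering for locally deformed lines. Dittrich [4] proved that the spectrum in $(-m^2,0)$ is absolutely continuous apart from possibly countably many embedded eigenvalues. The uniqueness theorems for open waveguide networks in [7] concern a propagating bulk medium and do not cover the insulating case.

These results allow whole curves of exceptional pairs. They give no mass for which all energies are good, and they do not decide whether exceptional pairs exist. I know of no earlier result on these questions.

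### New results

**Theorem 1.** *Let $\Gamma$ be admissible.*

1. *There are $0<m_-<m_+<\infty$ such that every exceptional pair has $m_-\le m\le m_+$.*
2. *For each $\epsilon>0$, the whole sector $\{m>0,\ 0<|E|\le(1-\epsilon)m\}$ contains only finitely many exceptional pairs.*
3. *For each $m$, only finitely many $E\in(-m,m)\setminus\{0\}$ are exceptional.*
4. *If $\Gamma$ coincides with a straight line outside a compact set, then $\mathcal X(\Gamma)$ is finite.*

Part 2 alone contains both theorems of [1]. Parts 2 and 3 also remove the cutoffs $\epsilon_1$, $\epsilon_2$ and $\lambda\ge1$. Moreover, $\mathcal X(\Gamma)$ is countable. So **for every $m$ outside a bounded countable set, (2) is uniquely solvable for every $0<|E|<m$.** By [4], for these $m$ the spectrum of $H_m$ in $(-m^2,0)$ is purely absolutely continuous.

The exceptions cannot be removed, and their number has no bound independent of the curve.

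**Theorem 2.** *Let $0<|E_j|<m_j$ for $j=1,\dots,N$, with distinct $m_j$. There is $h\in C_c^\infty(\mathbb R)$ such that every $(m_j,E_j)$ is exceptional for the graph of $h$.*

For a general admissible curve I do not prove that $\mathcal X(\Gamma)$ is finite. Theorem 1 leaves open a sequence of exceptional pairs with distinct masses and $\omega\to0$. The two-mass model of [1] is not treated.

**Borrowed ideas.** Comparison with the straight line comes from [1, 5]. Continuing a persistent embedded eigenvalue into a regime where it cannot exist is in the spirit of Hillairet and Judge [8]. The transform in Section 6 is a form of the classical Sommerfeld–Malyuzhinets and Kontorovich–Lebedev method, which M. Lyalinov has applied to $\delta$-interactions on rays. Section 8 uses McIver's idea of sources whose waves cancel [10] and Nazarov's idea of preserving an embedded eigenvalue by tuning parameters [11].

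## 2. Fredholm theory

We write $\hat f(\xi)=\int e^{-i\xi t}f(t)\,dt$ and $D=-i\partial$. For functions on the plane, $\|\cdot\|$ and $\|\cdot\|_\Gamma$ are the norms of $L^2(\mathbb R^2)$ and $L^2(\Gamma)$. By (1),

$$\gamma(\pm t)=p_\pm+te_\pm+O(e^{-\beta t})\qquad(t\to+\infty),$$

with distinct unit vectors $e_\pm$. In particular $|\gamma(t)|=|t|+O(1)$.

For the operator $L$ we allow arbitrary $m,\omega>0$, so $E^2=m^2-\omega^2$ may be zero or negative. The straight-line operators $S^0_\omega$ and $L^0$ are the Fourier multipliers $1/(2\Lambda)$ and $1-m/\Lambda$, where $\Lambda=\sqrt{\xi^2+\omega^2}$.

**Lemma 3.**

(a) *For $\omega>|\alpha|$, $S_\omega$ is bounded on $L^2_\alpha$ and real-analytic in $\omega$. Its norm on $L^2$ is at most $1/(2c\omega)$.*

(b) *$S_\omega-S_\omega^0$ is compact on $L^2_\alpha$ for $|\alpha|<\omega$. It is compact from $L^2_{-\eta}$ to $L^2_\alpha$ if $\alpha,\eta\ge0$ and $\alpha+\eta<\alpha_1$.*

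(c) *For $0\le\tau\le c\omega/2$, the norm of $e^{\tau t}(S_\omega-S^0_\omega)e^{-\tau t}$ on $L^2$ is at most $C\omega^{-3}$, where $C=C(\Gamma)$.*

*Proof.* Put $\sigma=|t-s|$, $r=|\gamma(t)-\gamma(s)|$ and $d=\operatorname{dist}(0,[s,t])$. Then $|s|,|t|\le d+\sigma$ and $e^{\alpha|t|-\alpha|s|}\le Ce^{|\alpha|r}$.

The formula $K_0(z)=\int_0^\infty e^{-z\cosh y}dy$ gives

$$e^{|\alpha|r}|K_0(\omega r)|\le e^{|\alpha|c\sigma}K_0(c\sigma\operatorname{Re}\omega)\qquad(\operatorname{Re}\omega>|\alpha|).$$

Schur's test now proves (a).

If $k=\sup_{[s,t]}|\gamma''|$, then

$$r^2=\iint_{[s,t]^2}\gamma'(a)\cdot\gamma'(b)\,da\,db\ge\sigma^2-k^2\sigma^4/12 .$$

Hence $\sigma-r\le C\sigma^3e^{-2\beta d}$, and

$$0\le K_0(\omega r)-K_0(\omega\sigma)\le C\omega\sigma^3e^{-2\beta d}K_1(\omega r).$$

Schur's test and $r\ge c\sigma$ give (c).

For fixed $\omega$ and any $\omega'<\omega$, the right side is $O(e^{-2\beta d-\omega'r})$. It is therefore $O(e^{-\alpha'\max(|s|,|t|)})$ for every $\alpha'<\alpha_1$. If $|\alpha|<\omega$, it still decays exponentially in $\max(|s|,|t|)$ after multiplication by $e^{|\alpha|r}$. So both operators in (b) are Hilbert–Schmidt. ∎

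By duality, the $L^2$ bound in (a) gives the trace inequality

$$\|v\|_\Gamma^2\le\frac1{2c\omega}\big(\|\nabla v\|^2+\omega^2\|v\|^2\big),\qquad v\in H^1(\mathbb R^2),\ \omega>0. \tag{3}$$

This uses only the second condition in (1). The form of $H_m+\omega^2$ on $H^1(\mathbb R^2)$ is

$$q(u,v)=\int(\nabla u\cdot\nabla v+\omega^2uv)-2m\int_\Gamma uv .$$

The maps $u\mapsto2mu|_\Gamma$ and $\mu\mapsto(-\Delta+\omega^2)^{-1}(\mu\delta_\Gamma)$ are mutually inverse between $\ker(H_m+\omega^2)$ and the kernel of $L$ on $L^2$. This is the Birman–Schwinger principle [3].

**Lemma 4.** *Let $\kappa=\sqrt{(\omega^2-m^2)_+}$. For $\kappa<\alpha<\omega$, the operator $L$ is Fredholm of index $-2$ on $L^2_\alpha$. Its kernel $\mathcal N(m,\omega)$ does not depend on $\alpha$. If $\omega\le m$, it equals the kernel of $L$ on $L^2$.*

*Proof.* The Fourier transform maps $L^2_\alpha$ onto the Hardy space of the strip $|\operatorname{Im}\xi|<\alpha$. In the factorization

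$$1-\frac m\Lambda=\frac{\xi^2-E^2}{\xi^2+\omega^2}\cdot\frac{\Lambda}{\Lambda+m},$$

the last factor and its reciprocal are bounded and holomorphic on this strip. Both roots $\pm E$ lie inside the strip. So $L^0$ is injective, and its range consists of those $f$ for which $\hat f$ is divisible by $\xi^2-E^2$. Lemma 3(b) gives the index of $L$.

The integral kernel of $S_\omega$ is symmetric, so

$$\dim\ker(L|L^2_\alpha)-\dim\ker(L|L^2_{-\alpha})=-2 .$$

As $\alpha$ grows, the first dimension cannot increase and the second cannot decrease. Hence both are constant.

Finally let $\omega\le m$, $\mu\in L^2$ and $L\mu=0$. Then $f=L^0\mu=2m(S_\omega-S^0_\omega)\mu$ lies in $L^2_\alpha$ for small $\alpha>0$. The roots $\pm E$ are real and $\hat\mu\in L^2$, so $\hat f$ is divisible by $\xi^2-E^2$. Thus $\mu\in L^2_\alpha$. ∎

**Proposition 5.** *Let $0<|E|<m$ and $0<\alpha<\alpha_1$. Then $LP$ is Fredholm of index zero on $L^2_\alpha$, and $P$ maps its kernel bijectively onto $\mathcal N(m,\omega)$.*

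*Proof.* For $\rho\in L^2_\alpha$,

$$Q\rho(t)=\frac{m^2}E\hat\rho(\pm E)e^{iE|t|}+O(e^{-\alpha|t|})\qquad(t\to\pm\infty). \tag{4}$$

Also $(D^2-E^2)Q=-2im^2$. Hence $L^0P$ is the multiplier

$$\frac{\xi^2-E^2-2im^2}{\Lambda(\Lambda+m)} .$$

The zeros of the numerator satisfy $(\operatorname{Im}\xi)^2=\frac12(\sqrt{E^4+4m^4}-E^2)>\omega^2$. So $L^0P$ is invertible on $L^2_\alpha$, and $P$ is injective. By Lemma 3(b), $(L-L^0)P$ is compact. Thus $LP$ has index zero.

Given $\mu\in\mathcal N(m,\omega)$, put $\rho=(L^0P)^{-1}L^0\mu$. Then $\hat\rho(\pm E)=0$, so $P\rho\in L^2$ by (4). Since $L^0$ is injective on $L^2$, we get $P\rho=\mu$.

Conversely, let $LP\rho=0$. Put $\mu=P\rho$ and $f=L^0\mu=2m(S_\omega-S^0_\omega)\mu\in L^2_\alpha$. Then

$$\mu=iQf+\frac{\Lambda+2m}{\Lambda+m}f .$$

Indeed, $L^0$ maps both sides to $f$. Their difference is therefore $Ae^{iEt}+Be^{-iEt}$, and (4) forces $A=B=0$.

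The number $\int\mu\bar f$ is real, because $S_\omega-S^0_\omega$ has a real, symmetric, exponentially decaying kernel. Hence

$$0=\operatorname{Im}\int\mu\bar f=\frac{m^2}{2E}\big(|\hat f(E)|^2+|\hat f(-E)|^2\big).$$

By (4), $\mu\in L^2$, and so $\mu\in\mathcal N(m,\omega)$. ∎

Define

$$\mathcal B=\{(m,\omega)\in(0,\infty)^2:\mathcal N(m,\omega)\ne0\}.$$

The exceptional pairs correspond to the part $\omega<m$ of $\mathcal B$. Including $\omega\ge m$ will let us continue arcs through the threshold $E=0$. By Lemma 3(a), $c\omega\le m$ on $\mathcal B$.

## 3. Large masses

**Lemma 6.** *There is $C=C(\Gamma)$ such that $m\le C(1+\omega)$ on $\mathcal B$.*

*Proof.* Let $u\neq0$ be real with $q(u,\cdot)=0$. Then $\|u\|_\Gamma>0$. Put $e=|\nabla u|^2+\omega^2u^2$ and $d=\operatorname{dist}(\cdot,\Gamma)$, and write $\gamma''=kn$ with $n$ the unit normal.

By (1), for small $\delta_0>0$ the map $(t,r)\mapsto\gamma(t)+rn(t)$ gives uniformly regular coordinates on $\{d<2\delta_0\}$, with $d=|r|$. We may assume $|\Delta d|\le1/(2\delta_0)$ for $0<d<\delta_0$.

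*Energy away from the curve.* For $0<\delta\le\delta_0$ let $\psi=1-(1-d/\delta)_+^2$. Then $\psi\ge\min(d/\delta,1)$, and $\Delta\psi\le-\delta^{-2}$ for $0<d<\delta$. Integrating by parts in $q(u,\psi u)=0$ on both sides of $\Gamma$ gives

$$\int\psi e+\frac1{2\delta^2}\int_{d<\delta}u^2\le\frac2\delta\|u\|_\Gamma^2 .$$

Taking $\delta=\delta_0$, and then $\delta=\min(\delta_0,1/\omega)$, we obtain

$$\int\min(d,\delta_0)\,e\le2\|u\|_\Gamma^2,\qquad \omega^2\|u\|^2\le4(\omega+\delta_0^{-1})\|u\|_\Gamma^2. \tag{5}$$

*A virial identity.* Take $\chi\in C_c^\infty(-\delta_0,\delta_0)$ equal to $1$ near $0$. Set $X(x)=x+Y(x)$, where

$$Y(\gamma(t)+rn(t))=\chi(r)\big[t\gamma'(t)-\gamma(t)-rtk(t)\gamma'(t)\big].$$

The field $Y$ and its first two derivatives are bounded. On $\Gamma$ its Jacobian matrix $Y'$ satisfies $Y'\gamma'=tkn$ and $Y'n=-tk\gamma'$, so it is antisymmetric there. Therefore

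$$|Y'+Y'^{\,T}|\le C\min(d,\delta_0). \tag{6}$$

Since $X(\gamma(t))=t\gamma'(t)$, the flow $\Phi_s$ of $X$ maps $\gamma(t)$ to $\gamma(e^st)$. Put $q_s(v,w)=q(v\circ\Phi_{-s},w\circ\Phi_{-s})$. The eigenvalue equation gives

$$s^{-1}(q_s-q)(u,u\circ\Phi_s)=0 .$$

After a change of variables, the coefficients of $s^{-1}(q_s-q)$ are uniformly bounded and converge pointwise as $s\to0$. By dominated convergence, $s^{-1}(q_s-q)(u,\cdot)$ converges in $H^{-1}$. Also $u\circ\Phi_s\rightharpoonup u$ in $H^1$. The limit identity is

$$2m\|u\|_\Gamma^2=2\omega^2\|u\|^2+\int\big(e\operatorname{div}Y-2\nabla u\cdot Y'\nabla u\big).$$

Now apply (5) and (6). ∎

**Proposition 7.** *$\mathcal B$ is bounded.*

*Proof.* Suppose that $m\to\infty$ along a sequence in $\mathcal B$. By Lemma 6 and $c\omega\le m$, we may assume $\omega\to\infty$ and $m/\omega\to a\in(0,\infty)$. Lemma 3(c) with $\tau=0$ gives $1\le m/\omega+Cm\omega^{-3}$. Hence $a\ge1$.

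Now take $\tau=c\omega/2$. In the variable $x=\xi/\omega$, the symbol of $e^{\tau t}L^0e^{-\tau t}$ converges uniformly to

$$1-a\big((x+ic/2)^2+1\big)^{-1/2}.$$

This function tends to $1$ at infinity. It has no real zero, because $(x+ic/2)^2\notin[0,\infty)$. So it is bounded away from zero.

By Lemma 3(c), $e^{\tau t}Le^{-\tau t}$ is eventually invertible on $L^2$. But Lemma 4 gives $e^{\tau t}\mathcal N(m,\omega)\subset L^2$. Hence $\mathcal N(m,\omega)=0$, a contradiction. ∎

This proves the upper bound in Theorem 1(1).

## 4. Exceptional points are isolated

We use two standard facts.

*Lyapunov–Schmidt reduction.* For a real-analytic family of Fredholm operators $T(z)$, locally $\ker T(z)=J(z)\ker M(z)$. Here $M(z)$ is an analytic finite matrix and $J(z)$ is an analytic family of injective maps. So the set where $T$ is not injective is locally the zero set of $\det M^*M$.

*Curve selection* [9]. If $z_0$ is a non-isolated zero of a real-analytic function $F$, there is a nonconstant analytic arc $z(s)$ with $z(0)=z_0$ and $F(z(s))=0$ for small $s\ge0$. By the identity theorem, the equation also holds for small $s<0$.

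**Proposition 8.** *For every $\omega_1>0$, the set $\mathcal B\cap\{\omega\ge\omega_1\}$ is finite.*

*Proof.* Near any point of $(0,\infty)^2$, one value of $\alpha$ serves in Lemma 4. So $\mathcal B$ is closed in $(0,\infty)^2$ and is locally the zero set of the analytic function $F=\det M^*M$. By Proposition 7 and $m\ge c\omega$, the set in question is compact.

Suppose it is infinite. Then among the non-isolated points of $\mathcal B$ there is one, $z_0=(m_0,\omega_0)$, with the largest $\omega$.

Let $z(s)=(m(s),\omega(s))$ be any nonconstant analytic arc in $\mathcal B$ with $z(0)=z_0$. The matrix $M(z(s))$ has a nonzero null vector over the field of meromorphic germs in $s$. After multiplication by a power of $s$, this vector is analytic and nonzero at $s=0$. Applying $J$ gives a continuous family $\mu(s)\in L^2\setminus\{0\}$ with

$$S_{\omega(s)}\mu(s)=\frac{\mu(s)}{2m(s)} .$$

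For small $s,s'$, the vectors $\mu(s)$ and $\mu(s')$ are not orthogonal. Since $S_\omega$ is self-adjoint,

$$\omega(s)=\omega(s')\ \Longrightarrow\ m(s)=m(s'). \tag{7}$$

In particular $\omega(s)$ is not constant. After an analytic reparametrization, $\omega(s)=\omega_0\pm s^k$. Choose the arc with $k$ minimal.

If $k$ were even, (7) would give $z(s)=\tilde z(s^2)$ with $\tilde z$ analytic. Then $F(\tilde z(s))=0$ for small $s\geq0$, and hence for all small $s$. This contradicts the minimality of $k$.

So $k$ is odd. The arc then contains non-isolated points of $\mathcal B$ with $\omega>\omega_0$, which contradicts the choice of $z_0$. ∎

## 5. Finiteness at fixed mass

After a dilation, $m^{-2}H_m$ becomes $-\Delta-2\delta_{\Gamma_m}$, where $\Gamma_m$ is parametrized by $\gamma_m(t)=m\gamma(t/m)$. As $m\to0$, $\gamma_m$ converges uniformly to the broken line $\gamma_0(\pm t)=te_\pm$, $t\ge0$. Inequality (3) holds on every $\Gamma_m$, $m\ge0$, with the same constant.

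Let $\mathcal E_m$ be the real linear span of the real eigenfunctions of $-\Delta-2\delta_{\Gamma_m}$ with eigenvalues in $(-1,0)$.

**Lemma 9.** *For each $m_1>0$ there is a disc $B_R$ such that, for $0<m\le m_1$ and $u\in\mathcal E_m$,*

$$\|\nabla u\|^2\le2\|u\|^2_{\Gamma_m},\qquad\|u\|_{\Gamma_m}\le2\|u\|_{\Gamma_m\cap B_R}.$$

*Proof.* All constants below are uniform in $m\le m_1$. The constant $b>0$ may decrease from line to line.

*Step 1: functions of the operator.* Write $u=\sum u_j$, a finite orthogonal sum of eigenfunctions with eigenvalues $-\omega_j^2$. Then

$$\|\nabla u\|^2+\sum\omega_j^2\|u_j\|^2=2\|u\|^2_{\Gamma_m}. \tag{8}$$

This gives the first claim. Together with (3) for $\omega=2/c$, it gives $\|v\|_{\Gamma_m}\le C\|v\|$ for $v\in\mathcal E_m$.

For a real Lipschitz function $F$ on $[0,1]$, put $u_F=\sum F(\omega_j^2)u_j$. By (8),

$$\|u_F-F(0)u\|^2\le2\operatorname{Lip}(F)^2\|u\|_{\Gamma_m}^2 .$$

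Hence

$$\|u_F\|_{\Gamma_m}\le C\big(|F(0)|+\operatorname{Lip}F\big)\|u\|_{\Gamma_m}. \tag{9}$$

*Step 2: an equation on each end.* Use Cartesian coordinates with origin $mp_\pm$ and $x$-axis along $e_\pm$. The end is a graph $y=h(x)$, $x>x_0$, with $|h|+|h'|+|h''|\le Ce^{-bx}$.

Put $U(x,y)=u(x,y+h(x))$ on the cone $\{x>x_0,\ |y|<\epsilon x\}$. For small $\epsilon$ and large $x_0$, the two corresponding regions of the plane are disjoint and meet $\Gamma_m$ only along $y=0$.

Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Define

$$\Theta=\chi\Big(\frac y{\epsilon x}\Big)e^{-|y|},\qquad\phi_u(x)=\int U\Theta\,dy,$$

$$\Xi=\Theta_x-h'\Theta_y,\qquad \Upsilon=\Theta_{yy}-\Theta+2\delta(y).$$

Then $\Xi$, $\Xi_x$ and $\Upsilon$ are functions supported in the cone, and they are $O(e^{-bx})$.

For an eigenfunction with eigenvalue $-\omega^2$, the weak equation reads

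$$\iint\big[(U_x-h'U_y)(V_x-h'V_y)+U_yV_y+\omega^2UV\big]=2\int\sqrt{1+h'^2}\,(UV)(x,0)\,dx .$$

Taking $V=\eta(x)\Theta$ with $\eta\in C_c^\infty(x_0,\infty)$ gives $\phi_u''+(1-\omega^2)\phi_u=\mathcal Wu$, where

$$\mathcal Wu=\int\big[(2U_x-h'U_y)\Xi+U(\Xi_x-\Upsilon)\big]dy+2\big(1-\sqrt{1+h'^2}\big)U(x,0).$$

The linear map $\mathcal W$ does not depend on $\omega$. We have $|U(x,y)|\le|U(x,0)|+|y|^{1/2}\|U_y(x,\cdot)\|_{L^2}$, where slice norms are taken over $|y|<\epsilon x$. With Cauchy–Schwarz and (8), this gives

$$\int_x^\infty|\mathcal Wu|\le Ce^{-bx}\|u\|_{\Gamma_m}\qquad(u\in\mathcal E_m). \tag{10}$$

*Step 3: decay of $\phi_u$.* For a single eigenfunction $\phi_u\in L^2$, and the homogeneous equation has no nonzero $L^2$ solution. Thus

$$\phi_u(x)=\int_0^\infty F_\sigma(\omega^2)\int_{x+\sigma}^\infty\mathcal Wu(s)\,ds\,d\sigma,\qquad F_\sigma(z)=\cos\big(\sigma\sqrt{1-z}\big).$$

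By linearity, every $u\in\mathcal E_m$ satisfies

$$\phi_u(x)=\int_0^\infty\int_{x+\sigma}^\infty\mathcal Wu_{F_\sigma}(s)\,ds\,d\sigma .$$

Since $\operatorname{Lip}F_\sigma\le\sigma^2/2$, (9) and (10) give $|\phi_u(x)|\le Ce^{-bx}\|u\|_{\Gamma_m}$.

*Step 4: the trace on the ends.* Since $0\le\Theta\le e^{-|y|}$,

$$\Big|\phi_u(x)-U(x,0)\int\Theta\,dy\Big|\le\int_{|y|<\epsilon x}|U_y|e^{-|y|}dy\le\|U_y(x,\cdot)\|_{L^2}.$$

As $x\to\infty$, $\int\Theta\,dy\to2$ and $h'\to0$. Take $L^2$ norms over the two disjoint ends. As $R\to\infty$,

$$\|u\|_{\Gamma_m\setminus B_R}\le\big(\tfrac12+o(1)\big)\|\nabla u\|+o(1)\|u\|_{\Gamma_m}.$$

By (8), the right side is at most $\frac34\|u\|_{\Gamma_m}$ for large $R$. The second claim follows. ∎

**Lemma 10.** *Let $m_n=m>0$ for all $n$, or let $m_n\to m=0$. Suppose that $u_n\in H^1$ and that $\|\nabla u_n\|+\|u_n\|_{\Gamma_{m_n}}$ is bounded. Then, along a subsequence, $u_n\rightharpoonup u$ in $H^1_{\rm loc}$ and $u_n\circ\gamma_{m_n}\to u\circ\gamma_m$ in $L^2_{\rm loc}(\mathbb R)$.*

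*Proof.* Let $j_\epsilon$ be a mollifier. By (3) with $\omega=1/\epsilon$,

$$\|v-j_\epsilon*v\|^2_{\Gamma_{m'}}\le C\epsilon\|\nabla v\|^2\qquad\text{uniformly in }m'\ge0 .$$

The functions $j_1*u_n$ are uniformly Lipschitz and have bounded norms on $\Gamma_{m_n}$. So they are locally uniformly bounded, and $u_n$ is bounded in $H^1_{\rm loc}$. Along a weakly convergent subsequence, $j_\epsilon*u_n\to j_\epsilon*u$ locally uniformly for each $\epsilon$. The displayed estimate then gives convergence of the traces. ∎

**Proof of Theorem 1(3).** By (8), $\|\cdot\|_{\Gamma_m}$ is a norm on $\mathcal E_m$. If $\mathcal E_m$ were infinite-dimensional, it would contain a sequence with orthonormal traces. These traces tend weakly to zero. By Lemma 10, a subsequence tends to zero in $L^2_{\rm loc}$. This contradicts Lemma 9. So $H_m$ has only finitely many eigenvalues in $(-m^2,0)$. ∎

## 6. Small masses

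**Proposition 11.** *Let $0\le\omega\le1$. Let $u\in H^1_{\rm loc}$ be a real weak solution of $(-\Delta+\omega^2-2\delta_{\Gamma_0})u=0$, with $\nabla u,\ \omega u\in L^2(\mathbb R^2)$ and $u|_{\Gamma_0}\in L^2$. Then $u|_{\Gamma_0}=0$.*

*Proof for $\omega=0$.* The weak equation extends to all test functions $v$ with $\nabla v\in L^2$ and $v|_{\Gamma_0}\in L^2$. For bounded $v$ use logarithmic cutoffs, and for general $v$ use truncation.

The function $u_s(x)=u(sx)$ solves the equation with coupling $2s$ in place of $2$. Hence

$$2\int_{\Gamma_0}uu_s=\int\nabla u\cdot\nabla u_s=2s\int_{\Gamma_0}uu_s .$$

So $\int_{\Gamma_0}uu_s=0$ for $s\ne1$. Let $s\to1$.

*Proof for $\omega>0$.* Rescale so that $\omega=1$ and the coupling is $2m$, with $m\ge1$. Place the rays at polar angles $0$ and $\theta\in(0,\pi]$. We may assume that $u$ is even or odd under the reflection exchanging them. The sign $\pm$ below records this parity.

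As a single-layer potential with $L^2$ density, $u$ is bounded and continuous. Set

$$V(x,\varphi)=\sinh x\int_0^\infty u(r,\varphi)e^{-r\cosh x}dr,\qquad g(x)=\int_0^\infty u(r,0)e^{-r\cosh x}dr .$$

The function $g$ is even, and it has the following property with $a=\pi/2$.

> $(\mathrm P_a)$: $g$ is holomorphic in $|\operatorname{Im}x|<a$ and is $O(e^{-|\operatorname{Re}x|})$ on closed substrips.

The same bound holds at every angle, so $V$ and $V_x$ are bounded for real $x$. By Cauchy–Schwarz,

$$|g(x)|\le C(\cos\operatorname{Im}x)^{-1/2}\qquad(|\operatorname{Im}x|<\pi/2). \tag{11}$$

*An equation for $g$.* Test the weak equation with the Lipschitz function $v=-\chi(\varphi)\partial_xe^{-r\cosh x}$, where $\chi\in C^\infty(S^1)$. It satisfies

$$(-\Delta+1)v=-r^{-2}(\partial_x^2+\partial_\varphi^2)v,$$

which is $O(1/r)$ at the origin. Integration by parts gives, on the cylinder $\mathbb R\times S^1$,

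$$V_{xx}+V_{\varphi\varphi}=2m\,g'(x)\,(\delta_0\pm\delta_\theta)(\varphi).$$

The periodic Green function of $\tau^2-\partial_\varphi^2$ is

$$G_\tau(\varphi)=\frac{\cosh\tau(\pi-|\varphi|)}{2\tau\sinh\pi\tau},\qquad|\varphi|\le\pi .$$

Define $W$ by $\hat W(\tau,\varphi)=2m\tau^2\hat g(\tau)\big(G_\tau(\varphi)\pm G_\tau(\varphi-\theta)\big)$. Then $V_x-W$ is bounded and harmonic, hence constant. The constant is zero, because $V$ is bounded and $W\to0$ as $|x|\to\infty$. At $\varphi=0$ we obtain

$$(g\sinh x)'=m\,b(D)g,\qquad b(\tau)=\tau\,\frac{\cosh\pi\tau\pm\cosh(\pi-\theta)\tau}{\sinh\pi\tau}\ge0. \tag{12}$$

*Analytic continuation.* Assume $(\mathrm P_a)$. Then $\hat g(\tau)=O(e^{-a'|\tau|})$ for every $a'<a$. Also $b(\tau)+\tau=O(|\tau|e^{-\theta|\tau|})$ as $\tau\to-\infty$. Rewrite (12) as

$$\big((\sinh x-im)g\big)'=m\,(b(D)+D)g .$$

The right side is holomorphic in $-a<\operatorname{Im}x<a+\theta$ and bounded on closed substrips. Since $(\sinh x-im)g$ is bounded on $\mathbb R$, it extends with the same properties.

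Because $m\ge1$, all zeros of $\sinh x-im$ lie on the lines $\operatorname{Im}x\in\pi/2+2\pi\mathbb Z$. By (11), $g$ has no pole on $\operatorname{Im}x=\pi/2$. Using evenness, we obtain $(\mathrm P_{\min(a+\theta,\,5\pi/2)})$. Finitely many steps give $(\mathrm P_{5\pi/2})$.

*Conclusion.* The function $\tilde g(x)=g(x+i\pi)$ satisfies $-(\tilde g\sinh x)'=m\,b(D)\tilde g$. Multiply by $\overline{\tilde g}$, integrate over $\mathbb R$ and take real parts:

$$-\frac12\int|\tilde g|^2\cosh x\,dx=m\langle b(D)\tilde g,\tilde g\rangle\ge0 .$$

So $g=0$. Uniqueness of the Laplace transform gives $u|_{\Gamma_0}=0$. ∎

**Proof of Theorem 1(1) and (2).** Suppose that there are exceptional pairs with $m_n\to0$. Choose eigenfunctions $u_n\in\mathcal E_{m_n}$ with $\|u_n\|_{\Gamma_{m_n}}=1$ and eigenvalues $-\omega_n^2$. We may assume $\omega_n\to\omega\in[0,1]$.

By (8) and Lemma 10, a subsequence converges to a function $u$ satisfying the hypotheses of Proposition 11. By Lemma 9 its trace is nonzero, a contradiction. With Proposition 7, this proves (1).

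For $0<\epsilon<1$, an exceptional pair with $|E|\le(1-\epsilon)m$ now has $\omega\ge\sqrt\epsilon\,m_-$. Proposition 8 gives (2). ∎

## 7. Locally deformed lines

**Proof of Theorem 1(4).** By part (1) and Proposition 8, it suffices to show that $\mathcal B$ is finite near each point $(m_1,0)$ with $m_1>0$.

*Reduction to a compact set.* Let the line be $\Sigma=\{x_2=0\}$. Choose compact arcs $\Gamma_c\subset\Gamma$ and $\Sigma_c\subset\Sigma$ with $\Gamma\setminus\Gamma_c=\Sigma\setminus\Sigma_c$. For $f=(f_1,f_2)\in\mathcal K:=L^2(\Gamma_c)\oplus L^2(\Sigma_c)$, put

$$\nu_f=2m(f_1\delta_{\Gamma_c}-f_2\delta_{\Sigma_c}).$$

The eigenvalue equation is

$$(-\Delta+\omega^2-2m\delta_\Sigma)u=\nu_f, \tag{13}$$

together with the condition that $f$ is the pair of traces of $u$.

The operator in (13) acts as $-\partial_1^2-E^2$ on the transverse mode $e^{-m|x_2|}$. It is at least $\omega^2$ on the orthogonal complement. So, for given $f$, (13) has a solution in $H^1$ exactly when

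$$\ell_\pm f:=\int e^{\pm iEx_1-m|x_2|}d\nu_f=0,$$

and this solution is unique. Fourier transformation in $x_1$ gives $u=G\nu_f$, where

$$G(x,y)=\frac{K_0(\omega|x-y|)}{2\pi}+\frac1{2\pi}\int_{\mathcal C}\frac{m\,e^{i\xi(x_1-y_1)-\Lambda(|x_2|+|y_2|)}}{2(\Lambda-m)}\,\frac{d\xi}\Lambda .$$

Here $\mathcal C$ is the real axis with fixed small detours around $\pm m_1$. The detours are allowed because $\ell_\pm f=0$ cancels the poles at $\pm E$.

Thus, near $(m_1,0)$, a point lies in $\mathcal B$ exactly when the operator

$$\mathcal Tf=(f-G\nu_f,\ \ell_+f,\ \ell_-f),\qquad \mathcal T:\mathcal K\to\mathcal K\oplus\mathbb C^2,$$

is not injective.

*Dependence on $\omega$.* We claim that $G=A+(\omega\log\omega)B$. Here $A$ and $B$ are holomorphic in $(m,\omega)$ near $(m_1,0)$, with values in the Hilbert–Schmidt kernels on $\Gamma_c\sqcup\Sigma_c$.

Let $\delta=m_1/8$. The integral over $\mathcal C\setminus[-\delta,\delta]$ converges absolutely and is holomorphic. On $[-\delta,\delta]$, substitute $p=\Lambda+\xi$ and put $p'=\Lambda-\xi=\omega^2/p$. Then $d\xi/\Lambda=dp/p$, and $p$ runs from $\omega^2/p_0$ to $p_0=\delta+\sqrt{\delta^2+\omega^2}$.

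The rest of the integrand is a power series in $(p,p')$ with constant term $-\frac12$. It converges for $|p|,|p'|\le m_1/2$, uniformly in $x$, $y$ and $m$. The monomial $p^jp'^k$ integrates to

$$\omega^{2\min(j,k)}\frac{p_0^n-(\omega^2/p_0)^n}{n}\ \text{ if }n=|j-k|>0,\qquad2\omega^{2j}(\log p_0-\log\omega)\ \text{ if }j=k .$$

Also, $K_0(z)+I_0(z)\log z$ is entire. So each of the two terms of $G$ is a holomorphic kernel plus $\log\omega$ times a holomorphic kernel. At $\omega=0$ the two coefficients of $\log\omega$ are $-1/(2\pi)$ and $+1/(2\pi)$. They cancel, which proves the claim.

*Conclusion.* The operator $\mathcal T$ is therefore an analytic Fredholm family in the three variables $(m,\omega,\omega\log\omega)$. By Lyapunov–Schmidt reduction, in a small box around $(m_1,0)$,

$$\mathcal B=\{\omega>0:\ F(m,\omega,\omega\log\omega)=0\},$$

where $F$ is real-analytic near $(m_1,0,0)$.

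Van den Dries and Miller [12] proved that the real field with restricted analytic functions and $\exp$ is o-minimal. Every set definable in it, such as this one, has finitely many connected components. By Proposition 8 this set is countable, so it is finite. ∎

## 8. Proof of Theorem 2

We first construct trapped modes on a straight line with variable coupling. We then produce that coupling by wrinkling the line.

We use the following consequence of the contraction mapping theorem twice.

> **Persistence.** Let $\mathcal F$ be a $C^1$ map between Hilbert spaces, with a zero at which its derivative is onto. Suppose $\mathcal F_n\to\mathcal F$ in $C^1$ near that zero. Then, for large $n$, $\mathcal F_n$ has zeros converging to it, at which its derivative is onto.

All unknowns in this section are real. Put $\omega_j=\sqrt{m_j^2-E_j^2}$ and $\Lambda_j=\sqrt{D^2+\omega_j^2}$, and fix $0<\alpha<\min\omega_j$. On $Z=L^2_\alpha$ define

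$$T_j(h,w)v(x)=v(x)-\frac{m_j}\pi\int K_0\Big(\omega_j\sqrt{(x-x')^2+(h(x)-h(x'))^2}\Big)w(x')v(x')\,dx' .$$

For $w=\sqrt{1+h'^2}$, this is the operator $L$ on the graph of $h$. Also $T_j(0,w)=I-m_j\Lambda_j^{-1}w$.

### Step 1. A line with variable coupling

We have

$$\frac1{\Lambda-m}=\frac{2m}{\xi^2-E^2}+\frac1\Lambda-\frac m{\Lambda(\Lambda+m)} .$$

Assign the kernel $-(m/E)\sin(E|x|)$ to the first term. This gives a real fundamental solution $R_j$ of $\Lambda_j-m_j$ such that $R_j(x)+\pi^{-1}\log|x|$ is continuous.

If $f\in L^2$ is real and compactly supported, and $\hat f(E_j)=0$, then $R_j*f\in Z$. For any $W\in C_c^\infty$,

$$T_j(0,1+W)(R_j*f)=\Lambda_j^{-1}\big(f-m_jW\,R_j*f\big). \tag{14}$$

Choose $\ell>0$ with $|E_j|\ell<\pi/2$ for all $j$, and choose disjoint triples $Y_j=\{y_j-\ell,\,y_j,\,y_j+\ell\}$. Let $Y=\bigcup Y_j$, and write $m_y=m_j$ for $y\in Y_j$.

Fix an even $\eta\ge0$ with $\sqrt\eta\in C_c^\infty(-1,1)$ and $\int\eta=1$. For small $\epsilon>0$ put $\lambda=\pi^{-1}\log(1/\epsilon)$ and $\mathcal I=Y+(-\epsilon,\epsilon)$. For $p\in\mathbb R^Y$ in a bounded set, define

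$$W_p(x)=\sum_{y\in Y}\frac{\eta((x-y)/\epsilon)}{\epsilon\,m_y(\lambda+p_y)}\ge0 .$$

We seek $p$ and nonzero $f^j\in L^2(\mathcal I)$ such that

$$f^j-m_jW_p\,R_j*f^j=0,\qquad\widehat{f^j}(E_j)=0\qquad(j=1,\dots,N). \tag{15}$$

Write $f^j(y+\epsilon s)=\epsilon^{-1}f^j_y(s)$ for $|s|<1$, and put $c^j_y=\int f^j_y$. Then

$$(R_j*f^j)(y+\epsilon s)=\lambda c^j_y+(B_j^\epsilon f^j)_y(s).$$

As $\epsilon\to0$, the operators $B_j^\epsilon$ on $L^2(-1,1)^Y$ converge in norm to a limit $B_j^0$. The first equation in (15) becomes

$$e^j_y:=f^j_y-\frac{m_j}{m_y}\,\frac{\eta}{\lambda+p_y}\big(\lambda c^j_y+(B^\epsilon_jf^j)_y\big)=0 .$$

For $y\in Y_j$, replace it by the equivalent pair $e^j_y-\eta\int e^j_y=0$ and $(\lambda+p_y)\int e^j_y=0$. The first member of this pair takes values in the mean-zero functions. Add the normalization $c^j_{y_j}=1$.

As $\epsilon\to0$, the resulting system converges in $C^1$ on bounded sets to

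$$\begin{aligned}
&f^j_y-\frac{m_j}{m_y}\eta\,c^j_y=0&&(y\in Y),\\
&\sum_{y\in Y}c^j_ye^{-iE_jy}=0,\qquad c^j_{y_j}=1,\\
&p_yc^j_y-\int\eta\,(B^0_jf^j)_y=0&&(y\in Y_j).
\end{aligned}$$

Since the masses are distinct, the first line gives $f^j_y=0$ for $y\notin Y_j$, and $f^j_y=c^j_y\eta$ for $y\in Y_j$. The second line then has the unique real solution

$$c^j_{y_j\pm\ell}=-\frac1{2\cos E_j\ell}\ne0 .$$

The third line determines $p$. The linearized system is solved uniquely in the same order, for any right side.

By persistence, for small $\epsilon$ the system (15) has a solution $(f^1,\dots,f^N,p^0)$ with every $f^j\ne0$. Its linearization there is onto $(L^2(\mathcal I)\oplus\mathbb C)^N$. Fix such an $\epsilon$.

### Step 2. Transversality

Define $\mathcal F(v,p)=\big(T_j(0,1+W_p)v_j\big)_j$ for $v\in Z^N$ and $p$ near $p^0$. By (14), it vanishes at $p=p^0$, $v_j=R_j*f^j\ne0$. We show that its derivative there is onto $Z^N$.

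By (14) and Step 1, the range contains $\prod_j\Lambda_j^{-1}L^2(\mathcal I)$. It also contains $\prod_jT_j(0,1+W_{p^0})Z$. Since $W_{p^0}$ is supported in $\mathcal I$, it therefore contains

$$\prod_j(I-m_j\Lambda_j^{-1})Z=\prod_j\{g\in Z:\hat g(E_j)=0\}.$$

Finally, $\widehat{\Lambda_j^{-1}g}(E_j)=\hat g(E_j)/m_j$ takes every complex value as $g$ ranges over real $L^2(\mathcal I)$. So the derivative is onto.

### Step 3. Wrinkling

The function $a_p=\sqrt{W_p(2+W_p)}$ is smooth in $(x,p)$. On each interval $(y-\epsilon,y+\epsilon)$, $y\in Y$, it is compactly supported and even about $y$. On that interval set $\sigma_n(x)=\tanh\big(n\sin n(x-y)\big)$. Define

$$h_{n,p}(x)=\int_{-\infty}^xa_p\sigma_n,\qquad w_{n,p}=\sqrt{1+(h_{n,p}')^2}.$$

Since $\sigma_n$ is odd about each $y$, we have $h_{n,p}\in C_c^\infty(\mathcal I)$. The following statements hold uniformly for $p$ near $p^0$.

* The functions $h_{n,p}$ and $\partial_ph_{n,p}$ are uniformly Lipschitz. They are $O(1/n)$ by integration by parts, because $\sigma_n$ has a primitive of size $O(1/n)$.
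* The difference $w_{n,p}-(1+W_p)$ and its $p$-derivatives are supported in $\mathcal I$ and are $O(1-\sigma_n^2)$. Moreover $1-\sigma_n^2\to0$ in measure on $\mathcal I$.

Consider the kernel of $T_j(h_{n,p},w_{n,p})-T_j(0,1+W_p)$ and its first $p$-derivatives. They vanish unless $x\in\mathcal I$ or $x'\in\mathcal I$. Their suprema over $p$ tend to zero locally in measure, and they are bounded by

$$C\big(K_0(\omega_j|x-x'|)+|x-x'|K_1(\omega_j|x-x'|)\big).$$

This bound, multiplied by $e^{\alpha|x-x'|}$, is square integrable over that region. By dominated convergence, the operators and their $p$-derivatives converge in Hilbert–Schmidt norm on $Z$, uniformly in $p$.

Hence $\mathcal F_n(v,p)=\big(T_j(h_{n,p},w_{n,p})v_j\big)_j$ converges to $\mathcal F$ in $C^1$ near the zero of Step 2. By persistence, for large $n$ it has a zero $(v,p)$ with every $v_j\ne0$.

The graph of $h=h_{n,p}$ is admissible. On it, $L$ has a nonzero $L^2$ null vector at each $(m_j,\omega_j)$. By Lemma 4 and Proposition 5, every $(m_j,E_j)$ is exceptional. ∎
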